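# HAUSDORFF ESTIMATION OF DENSITY LEVEL SETS AND CLUSTERS WITHOUT MARGIN OR SHAPE ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

Consider estimating the level sets $G^*_\gamma=\{x:f(x)\ge\gamma\}$ of a $d$-dimensional density from $n$ independent observations. Known Hausdorff rates rest on conditions at the chosen level: the density must cross it steeply, and the set must have no thin parts. This paper removes both conditions. Over Hölder and Besov classes of smoothness $s$, we determine the minimax measure of the set of levels at which the Hausdorff error exceeds a given tolerance. One estimator attains it without knowledge of the class or the tolerance. For Hölder densities, the optimal error at a typical level is $(\log n/n)^{s/(2s+d)}$ when $s>d$, but only $(\log n/n)^{s/(d(2s+d))}$ when $s<d$. The exponent thus jumps by a factor $d$ at the threshold of the Morse–Sard theorem. When the connected components must be recovered individually, a second threshold appears. The optimal rate is $(\log n/n)^{(s-d+1)/(2s+d)}$ for $d-1<s<d$, and uniformly consistent recovery is impossible for $s<d-1$.

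**1. Introduction.** Density level sets are used to define clusters, flag anomalies and rank observations. These uses call for an estimate that is close to the target everywhere, as measured by the Hausdorff distance
$$d_\infty(G,G')=\max\Big\{\sup_{x\in G}\operatorname{dist}(x,G'),\ \sup_{x\in G'}\operatorname{dist}(x,G)\Big\}.$$
Clustering and ranking also involve many levels at once.

Tsybakov [19] found minimax Hausdorff rates for star-shaped sets and boundary fragments under a margin condition, which bounds $|f-\gamma|$ below by a power $\alpha$ of the distance to $\partial G^*_\gamma$. Singh, Scott and Nowak [18] adapted to $\alpha$ and replaced the functional form of the boundary by a thickness condition. Later work treats data on manifolds [15], limit distributions [6] and $r$-convex sets [17], again under a margin condition or a lower bound on the gradient. The plug-in rates of [9], and those of [16] for the symmetric difference, need conditions of the same kind. Results on the cluster tree [5, 11, 20] cover all levels, but they control separation and merge heights rather than the Hausdorff error at a given level.

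At a prescribed level some such condition is unavoidable. If $f$ has a local maximum just below $\gamma$, an undetectable perturbation creates a new, distant component. For the same reason, the data cannot confirm that the condition holds. This leaves open what can be guaranteed when one does not assume it.

Our starting point is that a single density cannot be difficult at every level. We ask how large the set of levels with error above $r$ must be, and we answer with matching upper and lower bounds. For Hölder densities, with $\eta=\log n/n$, the best error achievable outside a small set of levels is as follows.

| Smoothness | Level sets | Individual clusters |
|---|---|---|
| $s>d$ | $\eta^{s/(2s+d)}$ | $\eta^{s/(2s+d)}$ |
| $d-1<s<d$ | $\eta^{s/(d(2s+d))}$ | $\eta^{(s-d+1)/(2s+d)}$ |
| $s<d-1$ | $\eta^{s/(d(2s+d))}$ | does not tend to zero |

The first row is the rate that plug-in estimators attain under a nonvanishing gradient. For $s>d$, that assumption can therefore be dropped at no cost in rate. For $s<d$ it cannot: with $s=2$ and $d=3$, the exponent is $2/21$ instead of $2/7$. Over Sobolev-type classes the optimal rates are polynomially faster than those implied by sup-norm estimation of $f$.

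Several of our tools are borrowed. The estimator is wavelet thresholding [10]. The upper bounds use Yomdin's theorem on near-critical values of polynomials [22], applied on cells of varying size as in the Sobolev Morse–Sard theorem of [3]. The lower bounds start from a version of Whitney's example [21], in the additive form of [12, 14]. Piecewise polynomial approximation is used in [4] to count persistent components. Our count of components by their diameter gains one dimension, which produces the threshold $d-1$.

Section 2 gives the assumptions, error criteria and lower bounds. Section 3 presents the estimator and its guarantees, and also treats densities with no smoothness. Section 4 concludes, and the proofs are in the Appendices.

**2. Density assumptions and error criteria.** The domain is $\mathcal X=[0,1]^d$ with $d\ge2$. We write $B(x,r)$ for a closed ball in $\mathcal X$ and $\mathcal A_j$ for the closed dyadic cells of sidelength $2^{-j}$. We set $d_\infty=0$ if both sets are empty and $d_\infty=\sqrt d$ if exactly one is.

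Fix an integer $S\ge2$ and an orthonormal tensor-product wavelet basis $(\psi_{jk})_{j\ge j_0}$ of $L^2(\mathcal X)$ with the following standard properties [7, 13]. The scaling functions are included in level $j_0$.

- At level $j$, the supports lie in cubes of sidelength $O(2^{-j})$ with bounded overlap.
- The functions are $C^S$, and $\|D^\beta\psi_{jk}\|_\infty\le C2^{j(d/2+|\beta|)}$ for $|\beta|\le S$.
- Apart from the scaling functions, they are orthogonal to polynomials of degree less than $S$.

For $1\le p\le\infty$ and $d/p<s<S$, put $\sigma=s-d/p$, $f_{jk}=\int f\psi_{jk}$ and
$$\|f\|_{s,p}=\sup_j\,2^{j(\sigma+d/2)}\|(f_{jk})_k\|_{\ell^p}.$$
This is the Besov norm of $B^s_{p,\infty}$. It dominates the sup norm up to a constant, and we use the continuous version of $f$.

DEFINITION 1. For a fixed $L>\|1\|_{s,p}$, $\mathcal F(s,p)$ is the class of densities with $\|f\|_{s,p}\le L$.

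The case $p=\infty$ is the Hölder class (the Zygmund class for integer $s$). For finite $p$, the class contains a ball of the Sobolev space $W^{s,p}$. Nothing further is assumed about the level sets.

The *clusters* at level $\gamma$ are the connected components of $G^*_\gamma$. Two sets can be close in $d_\infty$ and have very different components. We therefore also use a stronger distance, modeled on the bottleneck distance of [8].

DEFINITION 2. $d_{\rm cl}(G,G')$ is the infimum of those $r\ge d_\infty(G,G')$ for which some components of $G$ can be matched one-to-one with components of $G'$ so that matched components are within Hausdorff distance $r$, and all unmatched components of either set have diameter at most $2r$.

Composing matchings shows that $d_{\rm cl}$ satisfies the triangle inequality. An estimator is a family $\widehat G=(\widehat G_\gamma)_{\gamma>0}$ of data-dependent sets. Its loss at tolerance $r$ is
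$$\ell_r=\operatorname{Leb}\{\gamma>0:d_\infty(\widehat G_\gamma,G^*_\gamma)>r\},$$
and $\ell_r^{\rm cl}$ is defined in the same way from $d_{\rm cl}$. Lower bounds refer to estimators with jointly measurable errors, and upper bounds hold for outer expectations. We call $r_n^*$ the *typical-level rate* of a class if the minimax risk at tolerance $r_n$ tends to zero exactly when $r_n/r_n^*\to\infty$.

Put $h=\eta^{1/(2s+d)}$, $s'=s-(d-1)/p$ and
$$\kappa=d-\frac{d^2}{p(2\sigma+d)}.$$
For $s>d$, also put
$$\xi=\frac{d(d-1)}{p(2s'+d)},\qquad \theta=\frac{s-d}{s-1-\xi}.$$
Both $\kappa$ and $\theta$ are positive. The minimax risk will be described by
$$\Phi_n(r)=\begin{cases}\min\{1,\ h^{s-d}(h/r)^\kappa\},& r\ge h,\\ \min\{1,\ h^{s-d}(h/r)^\theta\},& r<h,\ s>d,\\ 1,& r<h,\ s\le d.\end{cases}$$
For $p=\infty$ we have $\kappa=d$ and $\theta=(s-d)/(s-1)$. In that case, let $\Phi_n^{\rm cl}$ be the same function with $\kappa$ replaced by $1$.

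PROPOSITION 1. *Fix $\tau>0$. There is $c>0$ such that the following hold for all large $n$ and $0<r\le1/128$.*

(i) *If $s\ne d$, then $\inf_{\widehat G}\sup_{f\in\mathcal F(s,p)}\mathbb E\,\ell_r\ge c\,\Phi_n(r)$.*

(ii) *If $s\notin\{d-1,d\}$, then $\inf_{\widehat G}\sup_{f\in\mathcal F(s,\infty)}\mathbb E\,\ell^{\rm cl}_r\ge c\,\Phi_n^{\rm cl}(r)$.*

*The one exception is the crossover range $s>d$, $h^{1+\tau}<r<h^{1-\tau}$, where the bounds are asserted only up to a power of $\log n$.*

The proof is in Appendix C. The competing estimators may know $s,p,L$ and $r$, and their sets need not be nested.

**3. Hausdorff accurate estimation at most levels.** Let $J_n$ be the largest integer with $2^{J_nd}\le n/(32\log n)$, and let $\widehat H$ be the maximum height of the histogram on $\mathcal A_{J_n}$. With $\widehat f_{jk}=n^{-1}\sum_i\psi_{jk}(X_i)$, define
$$\widehat f=\sum_{j\le J_n}\sum_k\widehat f_{jk}\,\mathbf 1\big\{|\widehat f_{jk}|>c_\psi(\widehat H\eta)^{1/2}\big\}\psi_{jk},\qquad \widehat G_\gamma=\{\widehat f\ge\gamma\}.\tag{1}$$
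Here $c_\psi$ is a sufficiently large constant that depends only on the basis.

3.1. *Level sets.* The estimator (1) uses none of $s,p,L$ or $r$, and it matches Proposition 1(i).

THEOREM 1. *For all $1\le p\le\infty$ and $d/p<s<S$ there is a constant $C$ such that, for all large $n$ and all $0<r\le1$,*
$$\sup_{f\in\mathcal F(s,p)}\mathbb E\,\ell_r\le C\,\Phi_n(r).$$
*Consequently, the typical-level rate of $\mathcal F(s,p)$ is*
$$r_n^*=\begin{cases}\eta^{s'/(2s'+d)},&s>d,\\ \eta^{\sigma/(d(2\sigma+d-d/p))},&s<d.\end{cases}\tag{2}$$

The proof is in Appendix A. The rate (2) is the largest $r$ with $\Phi_n(r)=1$. The two branches of $\Phi_n$ have different sources. For $r\ge h$, an error requires $\gamma$ to separate the maxima of $f$ and $\widehat f$ on one of about $r^{-d}$ cells. For $r<h$, it requires $\gamma$ to be close to a near-critical value of a polynomial that approximates $f$ locally.

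REMARK 1. The minimax sup-norm rate on $\mathcal F(s,p)$ is $\eta^{\sigma/(2\sigma+d)}$. For $s>d$ and $p<\infty$, the rate (2) is polynomially faster, because $s-(d-1)/p$ replaces $s-d/p$. The spikes that make sup-norm estimation difficult are too few to affect most levels.

3.2. *Clusters.* The same estimator recovers the individual clusters optimally, with no pruning step.

THEOREM 2. *For $0<s<S$ there is a constant $C$ such that, for all large $n$ and all $0<r\le1$,*
$$\sup_{f\in\mathcal F(s,\infty)}\mathbb E\,\ell_r^{\rm cl}\le C\,\Phi_n^{\rm cl}(r).$$
*Consequently, the typical-level rate for clusters is $h^s$ if $s>d$ and $h^{s-d+1}$ if $d-1<s<d$. If $s<d-1$, the minimax risk stays bounded away from zero even at the fixed tolerance $1/128$.*

The proof is in Appendix B. The clusters responsible for the impossibility are long and thin and carry little mass. There is thus no conflict with consistency of merge heights [11].

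REMARK 2. At $s=d$, the classical Hölder class $C^{d-1,1}$ has the fast rate for level sets. If $S>d$, then $\mathbb E\ell_{r_n}\to0$ uniformly over each ball of this class whenever $r_n/\eta^{1/3}\to\infty$. This is shown at the end of Appendix B.

3.3. *A fixed density at a fixed level.* The exceptional levels in Theorem 1 change with $n$, as do the least favorable densities in Proposition 1. The jump at $s=d$ persists when the density and the level are held fixed.

THEOREM 3. (i) *Let $s\ne d$. There is $b>0$ such that, for every $f\in\mathcal F(s,p)$, the estimator (1) almost surely satisfies*
$$d_\infty(\widehat G_\gamma,G^*_\gamma)=O\big(r_n^*(\log n)^b\big)\quad\text{for almost every }\gamma>0.$$

(ii) *Let $s<d$. For every sequence of estimators there are $f\in\mathcal F(s,p)$ and a set of levels of positive measure on which*
$$\mathbb P\big(d_\infty(\widehat G_\gamma,G^*_\gamma)>r_n^*\text{ for infinitely many }n\big)>0.$$

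3.4. *Shape regularity without smoothness.* The densities in [18] need not be smooth. In that setting too the margin condition can be dropped, if the thickness condition is kept. Let $\mathcal F_B$ be the class of densities satisfying the following form of assumption [B] of [18] at every level.

[B] For all $\varepsilon\le\varepsilon_o$, each point of $G^*_\gamma$ is within distance $C_3\varepsilon$ of an $\varepsilon$-ball contained in $G^*_\gamma$.

THEOREM 4. *Let $\varepsilon_o\le1/8$ and $C_3\ge6\sqrt d$. For all $n$ and all sufficiently small $r$,*
$$c\min\{1,(nr^{3d})^{-1/2}\}\le\inf_{\widehat G}\sup_{f\in\mathcal F_B}\mathbb E\,\ell_r\le C(nr^{3d})^{-1/2}.$$
*A histogram with sidelength of order $r$ attains the upper bound. The typical-level rate is $n^{-1/(3d)}$.*

Theorems 3 and 4 are proved in Appendix D.

**4. Conclusions.** Hausdorff accurate estimation at most levels needs no margin condition. Smoothness alone suffices, and so does thickness alone. Under smoothness, the optimal rate changes abruptly at $s=d$, and uniform recovery of individual clusters becomes possible once $s$ exceeds $d-1$.

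We have not determined the full risk at these two critical values, the exact logarithm in the crossover range, or the cluster risk for finite $p$. The exceptional set of levels depends on $f$, so the results do not certify any particular level. It would also be useful to know when the slow rate occurs for sample paths of natural random fields.

## APPENDIX A: PROOF OF THEOREM 1

Constants in $\lesssim$ and $\asymp$ depend only on $d,s,p,L$ and the basis. Write $a(w)=(\eta/w^d)^{1/2}=h^s(h/w)^{d/2}$. Both the upper and the lower bounds use the following two choices of scale.

For $h\le r\le1$, define $w$ by the first equation below. The other relations follow by substitution:
$$a(w)=r^{d/p}w^\sigma,\qquad w\le h,\qquad r^{-d}a(w)=h^{s-d}(h/r)^\kappa.\tag{3}$$

For $s>d$ and $h\le\rho\le1$, define $w$ and $r$ by
$$a(w)=\rho^{(d-1)/p}w^{s'},\qquad r=a(w)/\rho^{s-1}.\tag{4}$$
Then $a(w)=h^s(\rho/h)^\xi$, $r=h(h/\rho)^{s-1-\xi}$ and $r/w=(w/\rho)^{s'-1}$. Since $s'>1$ and $\xi<d-1$,
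$$r\le w\le h\le\rho,\qquad \rho^{s-d}=\Phi_n(r).$$
As $\rho$ increases from $h$ to $1$, $r$ decreases from $h$ to $r_n^*$.

Call a function $g$ *admissible* if
$$|g_{jk}-f_{jk}|\le\min\{|f_{jk}|,\,C_0\sqrt\eta\}\quad\text{for all }j,k.$$
In particular, an admissible $g$ has $\|g\|_{s,p}\le2L$.

LEMMA A.1. *For a suitable constant $C_0$, $\widehat f$ is admissible with probability $1-O(n^{-2})$.*

PROOF. Let $H$ be the largest average of $f$ over a cell of $\mathcal A_{J_n}$, so that $1\le H\lesssim1$. The largest expected cell count is at least $32\log n$. Chernoff bounds therefore give $H/2\le\widehat H\le2H$ with probability $1-O(n^{-2})$.

For $j\le J_n$ we have $\mathbb E\psi_{jk}^2(X_1)\le CH$ and $\|\psi_{jk}\|_\infty\le C\eta^{-1/2}$, with $C$ depending only on the basis. Let $t$ be the threshold in (1). If $c_\psi$ is large, Bernstein's inequality and a union bound give $|\widehat f_{jk}-f_{jk}|\le t/2$ for all these coefficients, with probability $1-O(n^{-2})$.

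A retained coefficient then has error at most $t/2\le|f_{jk}|$. A discarded one has error $|f_{jk}|\le3t/2$. For $j>J_n$, the error is $|f_{jk}|\le L2^{-jd/2}\lesssim\sqrt\eta$. □

We always have $\|\widehat f\|_\infty\lesssim n$, and both losses are at most $\max(\|f\|_\infty,\|\widehat f\|_\infty)$. Inadmissible outcomes thus contribute $O(1/n)$ to the risk, which is negligible in Theorems 1 and 2. The rest of the argument is deterministic.

For $A\in\mathcal A_i$, let $A^*$ be the union of the cells of $\mathcal A_i$ that touch $A$.

LEMMA A.2. *There are numbers $\beta_A\ge0$ and polynomials $P_A$ of degree less than $S$, depending only on $f$, such that $\|(\beta_A)_{A\in\mathcal A_i}\|_{\ell^p}\lesssim2^{-i\sigma}$ and, for $A\in\mathcal A_i$ and admissible $g$,*
$$|f-P_A|\lesssim\beta_A,\qquad |g-f|\lesssim a(2^{-i})+\beta_A\quad\text{on }A^*.$$
*If $p=\infty$ and $s>1$, then also $\|\nabla(f-P_A)\|\lesssim2^{-i(s-1)}$ on $A^*$.*

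PROOF. Let $b_j(A)$ be the maximum of $2^{jd/2}|f_{jk}|$ over those $k$ for which the support of $\psi_{jk}$ meets $A^*$. Put
$$\beta_A=\sum_j\min\{1,2^{(j-i)S}\}\,b_j(A).$$
A support at level $j$ meets $O(\max\{1,2^{(i-j)d}\})$ of the sets $A^*$. The $\ell^p$ norm is therefore at most a constant times
$$\sum_{j\le i}2^{(j-i)(S-d/p)}2^{-j\sigma}+\sum_{j>i}2^{-j\sigma}\lesssim2^{-i\sigma}.$$

Let $P_A$ be the Taylor polynomial of degree $S-1$, at the center of $A$, of $\sum_{j\le i}\sum_kf_{jk}\psi_{jk}$. Taylor's formula for $j\le i$ and direct bounds for $j>i$ give the assertions on $f-P_A$ and its gradient. For $g-f$, use the bound $C_0\sqrt\eta$ when $j\le i$ and the bound $|f_{jk}|$ when $j>i$. □

Call $x$ *$\lambda$-critical* for a $C^1$ function $u$ if $\nabla u(x)\cdot(y-x)\le\lambda\|y-x\|$ for all $y\in\mathcal X$.

LEMMA A.3. *Let $P$ be a polynomial of degree less than $S$. Its values at the $\lambda$-critical points in a ball of radius $\rho$ are covered by $C(d,S)$ intervals of length $\lambda\rho$.*

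PROOF. Yomdin's theorem ([22]; see also [3]) is this statement for the points of a Euclidean ball at which $\|\nabla P\|\le\lambda$. A $\lambda$-critical point lies in the relative interior of a face of $\mathcal X$, and the gradient along that face has norm at most $\lambda$. Apply the theorem on each of the $3^d$ faces. □

Theorem 1 follows from Lemma A.1 and the next lemma.

LEMMA A.4. *There is a set $E$ of measure $O(\Phi_n(r))$, depending only on $f,n$ and $r$, such that $d_\infty(\{g\ge\gamma\},\{f\ge\gamma\})\le r$ for all admissible $g$ and all positive $\gamma\notin E$.*

PROOF. Admissible functions are uniformly bounded, so we may assume $\Phi_n(r)<1$.

I. *The case $r\ge h$.* Take $w$ from (3). Let $K$ be the smallest integer with $\sqrt d\,2^{-K}\le r$, and choose $J\ge K$ with $2^{-J}\asymp w$. If $\gamma$ does not lie between $\max_Af$ and $\max_Ag$ for any $A\in\mathcal A_K$, the two level sets meet the same cells. Their distance is then at most $r$. By Lemma A.2,
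$$|\max_Af-\max_Ag|\le e_A:=C\Big(a(w)+\max_{A'\in\mathcal A_J,\,A'\subset A}\beta_{A'}\Big).$$
Let $E$ be the union of the intervals with centers $\max_Af$ and radii $e_A$. Hölder's inequality and (3) give
$$\operatorname{Leb}(E)\lesssim r^{-d}a(w)+r^{-d(1-1/p)}w^\sigma=2\Phi_n(r).$$

II. *The case $r<h$, $s>d$.* Take $\rho,w$ from (4). Let $I\le J\le K$ be the largest integers with $2^{-I}\ge\rho$, $2^{-J}\ge w$ and $2^{-K}\ge r$. Put $t=(s'-1)/2$ and $\lambda=C_1\rho^{s-1}$, where $C_1$ is a large constant. Form a list of pairs $(A,\mu)$ of three kinds:

(a) $A\in\mathcal A_I$ and $\mu=\lambda$;

(b) $A\in\mathcal A_J$ and $\mu=\beta_A/r$, provided $\mu>\lambda$;

(c) $A\in\mathcal A_j$ with $I\le j\le K$, and $\mu=2^{j+t(j-I)}\beta_A$, provided $\mu>\lambda$.

We first show that
$$\sum_{(A,\mu)}\mu\cdot\operatorname{side}(A)\lesssim\rho^{s-d}.\tag{5}$$
The pairs (a) contribute $O(\lambda\rho^{1-d})=O(\rho^{s-d})$. If $p=\infty$ and $C_1$ is large, there are no other pairs. If $p<\infty$, use $\mu\le\lambda^{1-p}\mu^p$. By (4), the pairs (b) contribute at most a constant times
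$$\lambda^{1-p}r^{-p}w^{\sigma p+1}\asymp\lambda\,a(w)^{-p}w^{s'p}=\lambda\rho^{1-d}.$$
The pairs (c) contribute at most a constant times
$$\lambda^{1-p}\sum_{j\ge I}2^{tp(j-I)}2^{-jp(s'-1)}\lesssim\lambda^{1-p}\rho^{p(s'-1)}\asymp\rho^{s-d}.$$
This proves (5).

Now suppose the error at level $\gamma$ exceeds $r$. Then one of the two level sets contains a point $x$ such that $B(x,r)$ misses the other. Put $e=\sup_{B(x,r)}|g-f|$. Whichever set contains $x$,
$$|\gamma-f(x)|\le e,\qquad f(y)\le f(x)+e\quad\text{for all }y\in B(x,r).\tag{6}$$

Choose nested cells $A_j\in\mathcal A_j$ containing $x$, for $I\le j\le K$. Among the listed pairs whose cell is one of these, let $(A_i,\mu)$ have the largest $\mu$. Since $B(x,r)\subset A_K^*\subset A_J^*$, maximality gives
$$e\lesssim a(w)+\beta_{A_J}\lesssim\mu r,\qquad \sum_{j=I}^K2^j\beta_{A_j}\lesssim\mu.$$

Put $P=P_{A_i}$ and write
$$f-P=(f-P_{A_K})+\sum_{j=i}^{K-1}(P_{A_{j+1}}-P_{A_j}).$$
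By Markov's inequality for polynomials, the $j$th summand has gradient $O(2^j(\beta_{A_j}+\beta_{A_{j+1}}))$ on $A_{j+1}^*$. The first term is $O(\beta_{A_K})=O(\mu r)$ on $A_K^*$. Hence $f-P$ oscillates by $O(\mu r)$ on $B(x,r)$, and (6) yields
$$|\gamma-P(x)|\le C\mu2^{-i},\qquad P(y)\le P(x)+C\mu r\quad\text{on }B(x,r).$$

As in Ekeland's variational principle, let $z$ maximize $P(y)-2C\mu\|y-x\|$ over $B(x,r)$. Comparison with $y=x$ gives $\|z-x\|\le r/2$ and $0\le P(z)-P(x)\le C\mu r$. Comparison with points near $z$ shows that $z$ is $2C\mu$-critical for $P$.

By Lemma A.3, $\gamma$ therefore lies in a set of measure $O(\mu2^{-i})$ determined by the pair $(A_i,\mu)$. Let $E$ be the union of these sets over the list, and apply (5). □

## APPENDIX B: PROOF OF THEOREM 2

Let $p=\infty$ and let $g$ be admissible. Lemma A.2 gives $\|f-g\|_\infty\le\varepsilon:=Ch^s$. We bound the measure of the levels at which $d_{\rm cl}(\{f\ge\gamma\},\{g\ge\gamma\})>r$. The bound is trivial when $\Phi_n^{\rm cl}(r)=1$, so two cases remain.

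I. *The case $r\ge h$, $s>d-1$.* Call a connected set *large* if its diameter exceeds $r$. Call a function $F$ *quiet* on an interval if the following holds for all $a<b$ in that interval: each large component $U$ of $\{F\ge a\}$ contains exactly one large component $V$ of $\{F\ge b\}$, and $d_\infty(U,V)\le r$.

LEMMA B.1. *Let $F$ be continuous and equal to a polynomial of bounded degree on each dyadic cell of sidelength $w\le r/(3\sqrt d)$. For $t>0$, the set of $\gamma$ for which $F$ is not quiet on $[\gamma-t,\gamma+t]$ has measure $O(tw^{1-d}/r)$.*

PROOF. In each cell, the set of local maxima of $F$ relative to the cell is semialgebraic of bounded complexity. It has boundedly many components, each connected by semialgebraic paths [2]. Along such a path the derivative of $F$ vanishes at all but finitely many points, so $F$ is constant on each component. Mark one point in each component. There are $O(w^{-d})$ marks in total.

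Within a cell, every component of a superlevel set contains a mark, because the maximum of $F$ over that component is a local maximum. Thus every point of a component $U$ of $\{F\ge a\}$ is within $\sqrt d\,w$ of a mark in $U$.

Take finitely many of the exceptional levels $\gamma$, more than $2t$ apart. For each, choose a pair $a<b$ in $[\gamma-t,\gamma+t]$ that violates quietness, and sort all these endpoints. Form a forest whose nodes are the large components at these endpoints. The children of a node are the large components it contains at the next higher endpoint. Each violating pair gives a distinct node of one of three types:

- a leaf;
- a node with exactly one child, at Hausdorff distance greater than $r$;
- a node with at least two children.

For a node $U$, let $U^\circ$ be $U$ with its children removed. The sets $U^\circ$ are pairwise disjoint.

For a node of the second type, the distance to the child takes every value in $[0,r]$ on $U$. Choose points of $U$ at distances $3\sqrt d\,wi$ from the child, for integers $1\le i\le r/(3\sqrt d\,w)$. The marks near these points are distinct and lie in $U^\circ$. For a leaf, the same argument applies to the distance from an endpoint of a diameter. In both cases $U^\circ$ contains at least $cr/w$ marks.

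There are therefore $O(w^{1-d}/r)$ nodes of the first two types. Nodes of the third type are no more numerous than leaves. So a maximal separated family of exceptional levels has $O(w^{1-d}/r)$ members, and the intervals of radius $2t$ around them cover all exceptional levels. □

Let $k_0$ be the smallest integer with $3\sqrt d\,2^{-k_0}\le h$. For $k\ge k_0$, let $F_k$ be the tensor-product Lagrange interpolant of $f$ on each cell of $\mathcal A_k$, with $S$ equally spaced nodes per coordinate, endpoints included. It is continuous. Define $F_k'$ from $g$ in the same way.

Interpolation reproduces the polynomials of Lemma A.2, whose approximation bounds apply to $g$ as well. For a suitable constant $C_2$ and $\varepsilon_k=C_2\,2^{-ks}$, we thus have
$$\|F_k-f\|_\infty\le\varepsilon_k,\qquad\|F_k'-g\|_\infty\le\varepsilon_k,\qquad\|f-g\|_\infty\le\varepsilon_{k_0}.$$
Put $q=1+4\cdot2^s$. Discard every $\gamma$ for which some $F_k$ or $F_k'$ is not quiet on $[\gamma-q\varepsilon_k,\gamma+q\varepsilon_k]$. Discard also the set $E$ of Lemma A.4. Since $s>d-1$, the discarded measure is at most a constant times
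$$\sum_{k\ge k_0}\frac{2^{-k(s-d+1)}}r+\Phi_n(r)\lesssim\frac{h^{s-d+1}}r.$$

Fix a remaining level $\gamma$. Call a component of $\{f\ge\gamma\}$ *anchored* if it contains a large connected set on which $f\ge\gamma+4\varepsilon_{k_0}$, and likewise for $g$.

LEMMA B.2. *Every large component of $\{f\ge\gamma\}$ or $\{g\ge\gamma\}$ is anchored.*

PROOF. We treat $f$; the proof for $g$ is the same. There are finitely many anchored components, since each contains a component of the semialgebraic set $\{F_{k_0}\ge\gamma+3\varepsilon_{k_0}\}$.

Suppose $f\ge\gamma+4\varepsilon_k$ on a large connected set $V$, with $k>k_0$. The component of $\{F_k\ge\gamma+3\varepsilon_k\}$ containing $V$ is large and lies in $\{f\ge\gamma\}$. By quietness it contains a large component of $\{F_k\ge\gamma+q\varepsilon_k\}$, on which
$$f\ge\gamma+(q-1)\varepsilon_k=\gamma+4\varepsilon_{k-1}.$$
By induction on $k$, the set $V$ lies in an anchored component.

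Now let $U$ be any large component of $\{f\ge\gamma\}$. For each $k\ge k_0$, the component of $\{F_k\ge\gamma-\varepsilon_k\}$ containing $U$ contains a large component of $\{F_k\ge\gamma+q\varepsilon_k\}$. By the previous paragraph, it meets an anchored component.

One anchored component $U'$ occurs for infinitely many $k$. For these $k$, the sets $U$ and $U'$ lie in the same component of $\{f\ge\gamma-2\varepsilon_k\}$. These components are nested, compact and connected, so their intersection is a connected subset of $\{f\ge\gamma\}$. Hence $U=U'$. □

Both level sets contain $\{F_{k_0}\ge\gamma+2\varepsilon_{k_0}\}$ and are contained in $\{F_{k_0}\ge\gamma-2\varepsilon_{k_0}\}$. Each large component $U$ of the outer set contains exactly one large component $V$ of the inner set. Match the component of $\{f\ge\gamma\}$ containing $V$ with the component of $\{g\ge\gamma\}$ containing $V$.

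Both lie between $V$ and $U$. The matching is therefore one-to-one, and matched components are within distance $r$. Every anchored component contains such a $V$, so by Lemma B.2 all large components are matched. Thus $d_{\rm cl}\le r$.

II. *The case $r_n^*<r<h$, $s>d$.* Take $\rho$ from (4), and put $\lambda=2\varepsilon/r\asymp\rho^{s-1}$. Let $\Sigma_\lambda(u)$ be the set of values of $u$ at its $\lambda$-critical points. Apply Lemmas A.2 and A.3 on cells of sidelength of order $\rho$. They show that $\Sigma_\lambda(f)\cup\Sigma_\lambda(g)$ is covered by $O(\rho^{-d})$ intervals of length $O(\rho^s)$. As $\varepsilon\lesssim\rho^s$, its closed $2\varepsilon$-neighborhood has measure $O(\rho^{s-d})=O(\Phi_n^{\rm cl}(r))$.

Fix $\gamma$ outside this neighborhood and let $u\in\{f,g\}$. We use the usual deformation argument of critical point theory. For each $x$ in the compact set $Z=\{|u-\gamma|\le2\varepsilon\}$, there is $y\in\mathcal X$ such that $\nabla u(z)\cdot(y-z)>\lambda\|y-z\|$ for all $z$ near $x$. Choose a finite subcover of $Z$ by such neighborhoods, with points $y_i$. Take Lipschitz weights $\pi_i\ge0$ supported in these neighborhoods, with sum at most $1$ everywhere and equal to $1$ on $Z$. The field
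$$v(z)=\sum_i\pi_i(z)\frac{y_i-z}{\|y_i-z\|}$$
is Lipschitz and has norm at most $1$. Its forward flow preserves $\mathcal X$ by convexity. Along the flow $u$ never decreases, and it increases at rate at least $\lambda$ on $Z$.

For $a<b$ in $[\gamma-2\varepsilon,\gamma+2\varepsilon]$, the inclusion $\{u\ge b\}\subset\{u\ge a\}$ is therefore a homotopy equivalence. Moreover, each point of the larger set is joined inside it to the smaller set by a path of length at most $(b-a)/\lambda$. In the chain
$$\{g\ge\gamma+2\varepsilon\}\subset\{f\ge\gamma+\varepsilon\}\subset\{g\ge\gamma\}\subset\{f\ge\gamma-\varepsilon\},$$
both two-step inclusions are homotopy equivalences, and hence so is the middle inclusion.

It follows that each component of $\{f\ge\gamma\}$ or $\{g\ge\gamma\}$ contains exactly one component of $\{f\ge\gamma+\varepsilon\}$, and lies within $2\varepsilon/\lambda=r$ of it. Matching through these components gives $d_{\rm cl}\le r$. This proves Theorem 2. □

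PROOF OF REMARK 2. Here $\varepsilon\asymp\eta^{1/3}$ and $\lambda=2\varepsilon/r_n\to0$. The flow for $f$ gives $d_\infty(\{f\ge\gamma+\varepsilon\},\{f\ge\gamma-\varepsilon\})\le r_n$ outside the $2\varepsilon$-neighborhood of $\Sigma_\lambda(f)$. It suffices to show that the measure of this neighborhood tends to zero uniformly.

Any sequence $f_n$ in the ball has a subsequence converging in $C^1$ to some $f\in C^{d-1,1}$. Along it, the neighborhoods eventually lie in any open set containing the compact set $\Sigma_0(f)$. Bates [1] proved that a real $C^{m-1,1}$ function of $m$ variables has a null set of critical values. Applying this on each face of $\mathcal X$ shows that $\Sigma_0(f)$ is null. □

## APPENDIX C: PROOF OF PROPOSITION 1

We construct densities with many plateaus at distinct heights. Each plateau hides a testing problem that spoils its own interval of levels. The first lemma, a variant of Assouad's, adds up these errors.

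LEMMA C.1. *Let $D$ be $d_\infty$ or $d_{\rm cl}$. Let $f_0$ be a density, and let $u_{\nu t}$, $1\le\nu\le N$, $1\le t\le T$, have integral zero and essentially disjoint supports. Put $u_{\nu0}=0$ and $f_\omega=f_0+\sum_\nu u_{\nu\omega_\nu}$. Suppose that*
$$f_\omega\ge\tfrac12,\qquad 2n\int u_{\nu t}^2\le\log(1+T)\tag{7}$$
*for all $\omega,\nu,t$. Suppose also that there are disjoint intervals $W_\nu\subset(0,\infty)$ such that*
$$D(\{f_\omega\ge\gamma\},\{f_{\omega'}\ge\gamma\})>2r$$
*whenever $\gamma\in W_\nu$, $\omega_\nu=0\ne\omega'_\nu$, and the other coordinates agree. Draw the $\omega_\nu$ independently, equal to $0$ with probability $1/2$ and otherwise uniform on $\{1,\dots,T\}$. Then, for any estimator, the expected measure of the levels in $\bigcup_\nu W_\nu$ with error above $r$ is at least $\frac14\sum_\nu|W_\nu|$.*

PROOF. Fix $\gamma\in W_\nu$ and the coordinates other than $\nu$. Let $f$ be the density with $\omega_\nu=0$. The $\chi^2$ divergence of the mixture of the $T$ alternatives from the law of the sample under $f$ is
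$$T^{-2}\sum_t\Big[\Big(1+\int u_{\nu t}^2/f\Big)^n-1\Big]\le1.$$
The total variation distance is thus at most $1/2$, and every test has Bayes error at least $1/4$. Consider the test that accepts $\omega_\nu=0$ when $D(\widehat G_\gamma,\{f\ge\gamma\})\le r$. It errs only if the estimation error exceeds $r$. Integrate over $\gamma$. □

We call the indices $\nu$ *sites* and the intervals $W_\nu$ *windows*.

The following bound controls all norms below. Suppose $u$ vanishes outside a set of volume $V$ and $\|D^\beta u\|_\infty\lesssim bw^{-|\beta|}$ for $|\beta|\le S$, where $w\le1$. Then
$$2^{j(\sigma+d/2)}\|(u_{jk})_k\|_{\ell^p}\lesssim bV^{1/p}w^{-s}\min\{(2^jw)^s,(2^jw)^{s-S}\}.\tag{8}$$
Indeed, Hölder's inequality on each support bounds the left side by $C2^{js}\|u\|_p$. For $j>j_0$, first subtracting a local polynomial gives the bound $C2^{j(s-S)}\sum_{|\beta|=S}\|D^\beta u\|_p$. At $j=j_0$ the first bound suffices.

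The *core* of a box is the concentric box with half the sidelengths. The *inner core* is the core of the core.

LEMMA C.2. *Let $s\ne d$ and $1\le R\le K$, and assume $s\ne d-1$ if $R<K$. Divide $\mathcal X$ into $M=2^{R+K(d-1)}$ boxes of sidelength $2^{-R}$ in the first coordinate and $2^{-K}$ in the others. For each $\Delta>0$ there is a smooth function $F(x)=\sum_iF^{(i)}(x_i)$ with*
$$\|F\|_{s,p}\lesssim\Delta\max\{M,2^{Ks}\}$$
*and the following property. On the cores of at least $2^{-d}M$ boxes, called good, every $F^{(i)}$ is constant, and the values of $F$ on these cores are distinct integer multiples of $\Delta$.*

PROOF. A box is specified by the first $R$ binary digits of $x_1$ and the first $K$ digits of each other coordinate. List these digits by increasing position $k$, breaking ties by coordinate, and read the list as a binary integer. Distinct boxes receive distinct integers. A digit at position $k$ has weight of order $M/M_k$, where $M_k=2^{\min(k,R)+k(d-1)}$.

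Convolve each digit function at position $k$ with a nonnegative mollifier of radius $\delta_k2^{-k}$. Let $F$ be $\Delta$ times the resulting weighted sum. By (8),
$$\|F\|_{s,p}\lesssim\sum_{k=1}^Kc_k\delta_k^{-s},\qquad c_k=\Delta M2^{ks}/M_k.$$
The ratio $c_k/c_{k-1}$ equals $2^{s-d}$ for $k\le R$ and $2^{s-d+1}$ afterwards. Hence
$$c_*:=\max_{0\le k\le K}c_k=\max(c_0,c_K)=\Delta\max\{M,2^{Ks}\}.$$
None of the ratios equals $1$, so $\sum_k(c_k/c_*)^t$ is bounded for each fixed $t>0$. Take $\delta_k=c(c_k/c_*)^{1/(2s)}$, with $c$ so small that $\sum_k\delta_k\le1/16$. Then $\sum_kc_k\delta_k^{-s}\lesssim c_*$.

Fix a coordinate and one of its grid intervals, of length $l$. Suppose the middle half of the interval meets the $\delta_k2^{-k}$-neighborhood of $2^{-k}\mathbb Z$, for a digit position $k$ used in this coordinate. Then $l\le4\delta_k2^{-k}$, and the whole interval lies within $4\delta_k2^{-k}$ of $2^{-k}\mathbb Z$. Such intervals have total length at most $8\sum_k\delta_k\le1/2$. On the middle halves of the remaining intervals no digit is altered. Their products are the good boxes. □

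In each construction below, $f_0=1+\widetilde F-\int\widetilde F$, where $\widetilde F$ is $F$ plus any stated additions. All perturbations of the uniform density have norm $O(c)$ for a constant $c$ at our disposal. For small $c$, every $f_\omega$ thus lies in $\mathcal F(s,p)$ and is at least $1/2$.

We will also have $n\int u_{\nu t}^2\lesssim c^2\log n$, with $T$ at least a fixed positive power of $n$. This gives (7) for small $c$. We may decrease $\tau$. Since the loss is nonincreasing in $r$, a bound at one tolerance also holds at all smaller ones.

A *spike* of height $b$ on a cube is a rescaled copy of $b\varphi$. Here $\varphi$ is a fixed smooth function supported in the unit cube, equal to $1$ on its core and of integral zero.

I. *Level sets, $r\ge\max(r_n^*,h^{1-\tau})$.* Take $w$ from (3). Apply Lemma C.2 with $R=K$, $32r<2^{-K}\le64r$ and $\Delta=c\,a(w)$. Since $r^{-d}a(w)\le1$ and $a(w)\le r^s$, we have $\|F\|_{s,p}\lesssim c$.

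The sites are the good boxes. The inner core of each contains $T\ge(r/w)^d\ge h^{-\tau d}$ disjoint cubes of sidelength $w$. Let the $u_{\nu t}$ be spikes of height $\Delta$ on these cubes. Then $n\int u_{\nu t}^2\lesssim c^2\log n$. By (8) and (3), any choice of at most one spike per site has norm
$$O\big(\Delta(w/r)^{d/p}w^{-s}\big)=O(c).$$

Let $v_\nu$ be the value of $f_0$ on the core of site $\nu$, and put $W_\nu=(v_\nu,v_\nu+\Delta)$. For $\gamma\in W_\nu$, the level set misses the core if $\omega_\nu=0$ and meets the inner core otherwise. The separation exceeds $2r$. Lemma C.1 gives a lower bound of order $M\Delta\asymp\Phi_n(r)$.

For $s<d$ we have $r_n^*=h^{1-(d-s)/\kappa}\ge h^{1-\tau}$ when $\tau$ is small. Monotonicity then completes the proof of (i) for $s<d$.

II. *Level sets, $s>d$ and $r_n^*\le r\le h^{1+\tau/2}$.* Take $\rho,w$ from (4). Apply Lemma C.2 with $R=K$, $\rho/4<2^{-K}\le\rho/2$ and $\Delta=c\rho^s$. Put $\lambda=\Delta2^K$. In each good box, with center $z$, add the ramp $\lambda(x_1-z_1)$ multiplied by a cutoff that is supported in the core and equals $1$ on the inner core. The ramps are bounded by $\Delta/4$, and together with $F$ they have norm $O(c)$.

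Divide each inner core into cubes of sidelength $w'\asymp w$. A site is a layer of these cubes with a common range of $x_1$. Thus
$$N\asymp\rho^{1-d}/w,\qquad T\asymp(\rho/w)^{d-1}\ge(\rho/h)^{d-1},$$
and $\rho/h$ is at least a fixed positive power of $n$. Use spikes of height $b=c'a(w)$, where $c'\le c$ is so small that $r':=b/\lambda\le w'/16$. This is possible because $r'\asymp(c'/c)r$ and $r\le w$. By (8) and (4), the spikes have total norm
$$O\big(b(w/\rho)^{(d-1)/p}w^{-s}\big)=O(c').$$

Let $W_\nu$ be the set of values that $f_0$ takes in the layer within distance $w'/16$ of its midplane. These windows are disjoint and have length $\lambda w'/8$.

Suppose $\gamma\in W_\nu$ is the value taken at $x_1=t$. In the cube carrying the spike, let $x$ be the point on the central axis with $x_1=t-r'$. With the spike, the density at $x$ equals $\gamma$. Without it, the density is below $\gamma$ on the open ball of radius $r'$ around $x$. Lemma C.1, at tolerance $r'/3$, gives a lower bound of order
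$$N\lambda w\asymp\rho^{s-d}=\Phi_n(r).$$
Multiplying $r$ by a constant changes $\Phi_n(r)$ by at most a constant factor. With monotonicity, this proves (i) for all $r\le h^{1+\tau}$. It also proves (ii) in that range, since $d_{\rm cl}\ge d_\infty$.

III. *Clusters, $r\ge h^{1-\tau}$.* Apply Lemma C.2 with
$$40r<2^{-R}\le80r,\qquad h/2<2^{-K}\le h,\qquad\Delta=c\min(M^{-1},h^s).$$
The sites are the good boxes. In each core, use rescaled coordinates $\tilde x\in[-\frac12,\frac12]^d$. Fix a smooth, even, unimodal $\zeta$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Add the ridge $\frac\Delta2\prod_i\zeta(\tilde x_i)$ in each good core.

The perturbations cut these ridges. Fix a smooth $\chi$ supported in $[-\frac12,\frac12]$, with $\chi(0)=1$, $|\chi|\le1$ and $\int\chi=0$. With $w=2^{-K}/20$, put
$$u_{\nu t}(x)=-\frac\Delta2\,\chi\Big(\frac{x_1-z_t}{w}\Big)\prod_{i\ge2}\zeta(\tilde x_i).$$
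Choose the $T=2^{K-R}\ge h^{-\tau}$ centers $z_t$ so that the supports are essentially disjoint and lie in $\{|\tilde x_1|\le1/20\}$. Ridges and cuts have norm $O(\Delta2^{Ks})=O(c)$, and $n\int u_{\nu t}^2\lesssim n\Delta^2h^d\le c^2\log n$.

Let $F_0=1+F-\int\widetilde F$, and let $v_\nu$ be its value on the core of site $\nu$. Put $W_\nu=(v_\nu+\Delta/8,v_\nu+\Delta/4)$ and fix $\gamma\in W_\nu$. A ridge, with or without a cut, takes values in $[0,\Delta]$. Hence, outside this core, the level set equals $\{F_0\ge\gamma\}$. Its part inside the core stays away from the boundary of the core.

Let $Y$ be the projection of the core on the first axis, so that $|Y|>20r$. The function $F^{(1)}$ is constant on $Y$. The projection of any component of $\{F_0\ge\gamma\}$ therefore contains $Y$ or misses $Y$. If $\omega_\nu=0$, the core contains one further component, which is star-shaped and whose projection contains the middle half of $Y$.

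If $\omega_\nu=t\ne0$, the level set misses the hyperplane $x_1=z_t$ inside the core. Consider the component that contains the axial segment $-1/4\le\tilde x_1\le-1/20$. Its diameter is at least $|Y|/5$, and its projection has its right endpoint in $\{|\tilde x_1|\le1/20\}$. It is thus at Hausdorff distance at least $|Y|/5$ from every component present when $\omega_\nu=0$. Whether it is matched or not, $d_{\rm cl}\ge|Y|/10>2r$.

Lemma C.1 gives a lower bound of order
$$M\Delta\asymp\min\{1,h^{s-d+1}/r\}=\Phi_n^{\rm cl}(r).$$
For $s<d$ and small $\tau$, this is of order $1$ at $r=h^{1-\tau}$, and monotonicity covers all smaller $r$.

Finally, consider the crossover range. Repeat I–III with $\eta$ replaced by $1/n$. Condition (7) then needs only $T\ge1$, so the restrictions involving $\tau$ can be dropped. The replacement changes $\Phi_n$ and $\Phi_n^{\rm cl}$ by at most a power of $\log n$. □

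## APPENDIX D: PROOFS OF THEOREMS 3 AND 4

PROOF OF THEOREM 3. (i) Take $b=2/\kappa$ if $s<d$ and $b=2/\theta$ if $s>d$. Apply Lemma A.4 at sample size $2^k$ and tolerance $r^*_{2^k}k^b$. The exceptional set has measure $O(k^{-2})$, so almost every level belongs to only finitely many of these sets.

By Lemma A.1 and the Borel–Cantelli lemma, $\widehat f$ is almost surely admissible for all large $n$. Since $\eta$ decreases with $n$, admissibility at $n\in[2^k,2^{k+1})$ implies admissibility at $2^k$. This proves (i).

(ii) In Lemma C.2 take $R=K$ and $\Delta=m2^{-Kd}$, with $m$ a small constant. For $s<d$, the numbers $\delta_k$ can be chosen independently of $K$. Letting $K\to\infty$ gives a single function $F$ of norm $O(m)$. For every $K$, the digits beyond position $K$ contribute a value in $[0,m2^{-Kd}]$.

For a rapidly increasing sequence $n_l$, let $K_l,w_l$ be as in part I of Appendix C with $r_l=r^*_{n_l}$. Put $\Delta_l=m2^{-K_ld}$, which is of order $m\,a(w_l)$ at sample size $n_l$. Independently for each $l$, place spikes of height $4\Delta_l$ in the good boxes of $\mathcal A_{K_l}$, according to the prior of Lemma C.1. Let $f$ be $1+F-\int F$ plus all the spikes. By (8) and the geometric decrease of $w_l$, the spikes have total norm $O(m)$. Thus $f\in\mathcal F(s,p)$ and $1/2\le f\le3/2$.

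Since $w_l/r_l\to0$, we can choose $n_l$ so that:

- the spikes of all generations after $l$ sum to at most $\Delta_l$ in absolute value;
- $2^{-K_{l+1}}\le w_l$;
- $\sum_l(w_l/r_l)^d$ is as small as we wish.

By the last two properties, at least half of the good boxes of generation $l$ meet no earlier spike. Condition on all spikes except the generation-$l$ spikes in these boxes.

To each such box corresponds a number $v$, and these numbers are at least $\Delta_l$ apart. Without the box's own spike, $v-\Delta_l\le f\le v+2\Delta_l$ on its core. With the spike, $f\ge v+3\Delta_l$ at some point of the inner core. Apply Lemma C.1 with the windows $(v+2\Delta_l,v+3\Delta_l)$. At sample size $n_l$, the expected measure of the levels in $[0,2]$ with error above $r_l$ is at least a constant $c>0$ independent of $l$.

Now apply the reverse Fatou lemma to the joint law of $f$ and the infinite sample, times Lebesgue measure on $[0,2]$. The set on which an error occurs for infinitely many $l$ has measure at least $c$. Fubini's theorem gives the required $f$. □

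PROOF OF THEOREM 4. Choose a dyadic sidelength $w\asymp r$ with $(C_3+1)\sqrt d\,w\le r$. Let $\bar f$ be the function of cell averages of $f$, and let $\widetilde f$ be the histogram.

Every cell with $\bar f\ge\gamma$ meets $G^*_\gamma$. Conversely, a ball of radius $\sqrt d\,w$ contains a cell. By [B], every point of $G^*_\gamma$ is therefore within $(C_3+1)\sqrt d\,w$ of a cell with $\bar f\ge\gamma$. Hence $d_\infty(\{\bar f\ge\gamma\},G^*_\gamma)\le r$ at every level.

The level sets of $\widetilde f$ and $\bar f$ agree unless $\gamma$ lies between their values on some cell. By the Cauchy–Schwarz inequality,
$$\mathbb E\,\ell_r\le\sum_A\mathbb E|\widetilde f(A)-\bar f(A)|\le w^{-d}\sum_A\Big(\frac1n\int_Af\Big)^{1/2}\le(nw^{3d})^{-1/2}.$$

For the lower bound, partition $\mathcal X$ into $M=w^{-d}$ dyadic cells with $4r<w\le8r$. Rank them lexicographically from $0$ to $M-1$, starting with the first coordinate. On the cell of rank $i$, let $f_0$ be $\Delta\min(i,M/2)$ plus a normalizing constant, where
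$$\Delta=c\min\{M^{-1},(M/n)^{1/2}\}.$$
Group the cells of rank below $M/2$ into pairs $(A,A')$. Each pair is a site with $T=1$ and perturbation $\frac\Delta3(\mathbf 1_A-\mathbf 1_{A'})$. Condition (7) holds for small $c$.

The perturbations preserve the order of the cell values. Every nonempty level set is thus a slab of full layers of cells, covering at least half of $\mathcal X$, together with some cells of the adjacent layer. It satisfies [B]: use a ball in the point's own cell if $\varepsilon\le w/4$, and a ball in the slab if $w/4<\varepsilon\le1/8$.

For $\gamma\in(f_0(A),f_0(A)+\Delta/3)$, the level set contains $A$ under the perturbation and misses it otherwise. The separation is at least $w/2>2r$. Lemma C.1 gives a lower bound of order $M\Delta\asymp\min\{1,(nr^{3d})^{-1/2}\}$. □
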